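# A short proof of the canopy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giunti and Munch showed that the augmented persistence diagrams of a continuous family of filtrations assemble into a space, the *canopy*. This space is independent of choices and is a covering space exactly away from its non-Hausdorff points. We prove this, together with its version for ordinary diagrams, using only Gaussian elimination and elementary topology. A parity argument connects any two tie-breaking pairings in two steps. The canopy is then described locally by the orbits of a finite permutation group, and the theorem is read off from that description.

## 1. Background and contribution

Vineyards were introduced by Cohen-Steiner, Edelsbrunner and Morozov [CEM] and extended to general parameter spaces by Hickok [H]. Giunti and Munch [GM] introduced canopies to follow diagram points through points of multiplicity. Their main result has four parts:

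- existence (Theorem 3.8);
- independence of choices (Theorem 3.11);
- the fibre bundle property outside a minimal exceptional set (Theorem 3.17);
- the version for ordinary, or *diminished*, diagrams (Theorems 4.4 and 4.6).

Theirs is the only proof I know. It uses the decomposition theorem for filtered chain complexes and its uniqueness [CGL, CGJL], a common-pairing lemma for compatible functions, and a stability theorem for augmented diagrams. Its topology is defined by *trajectories*, which involve paths and arbitrarily fine subdivisions of them.

The proof below needs none of these. It has two new ingredients: the two-step lemma of §3 and the orbit formula (4) of §4. The rank formula (1) comes from [CEM] and is reproved here. Using one simplex pairing for many filtrations is a familiar device [CEM, LOT, H]. The notion of filtration equivalence is from [GM].

**The whole proof is §§3–4.** It applies to every Hausdorff base, with no genericity assumption. It also shows that the exceptional set is closed and gives a finite test for membership in it.

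Section 5 is not used in the proof. It checks that our space is exactly that of [GM] whenever the base is locally path-connected. Over other bases, existence and uniqueness for the trajectory topology also follow. The bundle assertion can then be false for that topology, while it remains true for ours.

## 2. Definitions and statement

### Pairings

Fix a finite simplicial complex $K$. Write $K_n$ for its set of $n$-simplices and $\partial$ for its boundary matrix over a field. A *filtration function* is a map $f:K\to\mathbb R$ with $f(\sigma)\le f(\tau)$ whenever $\sigma\subseteq\tau$. An *$f$-order* is a total order on $K$ in which faces come first and $f$ is nondecreasing.

Given an $f$-order, reduce each block $\partial[K_n,K_{n+1}]$ in the usual way: add multiples of columns to later columns until the nonzero columns have their lowest nonzero entries in distinct rows. The positions $(\sigma,\tau)$ of these entries are the *finite pairs*. Each unused simplex $\sigma$ gives a pair $(\sigma,\star)$. The set $P$ of all these pairs is an *$f$-pairing*.

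Each simplex lies in exactly one pair. Indeed, for a finite pair $(\sigma,\tau)$, the reduced column $\tau$ is a cycle with last simplex $\sigma$, so column $\sigma$ reduces to zero. There are $\operatorname{rank}\partial$ finite pairs, so every pairing has
$$N=|K|-\operatorname{rank}\partial$$
elements.

Put $f(\star)=\infty$. For $a=(\sigma,\tau)$, put
$$f(a)=(f(\sigma),f(\tau))\in H:=\{(x,y)\in\mathbb R\times(\mathbb R\cup\{\infty\}):x\le y\}.$$
The multiset $f(P)$ is the *augmented diagram* of $f$. Its off-diagonal part is the *diminished diagram*. Lemma 2 shows in particular that neither depends on $P$.

An *$f$-equivalence* [GM, Definition 2.18] is a bijection $\nu:P\to P'$ between $f$-pairings such that, whenever $\nu(\sigma,\tau)=(\sigma',\tau')$:

- **(F1)** $f(\sigma)=f(\sigma')$ and $f(\tau)=f(\tau')$;
- **(F2)** $\sigma=\sigma'$, or $\tau=\tau'$, or some $f$-pairing contains both $(\sigma,\tau')$ and $(\sigma',\tau)$.

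Identities and inverses of $f$-equivalences are $f$-equivalences. We call a composite of $f$-equivalences an *$f$-transport*.

### Canopies

The following definitions are from [GM]. Let $B$ be a Hausdorff space.

An *A-canopy* is a space $E$ with continuous maps $\pi:E\to B$ and $\eta:E\to H$, such that all fibres of $\pi$ have the same finite size. It *induces* the multisets $\eta(\pi^{-1}p)$. An *isomorphism* is a homeomorphism commuting with $\pi$ and $\eta$.

A point of $E$ is *non-Hausdorff* if it cannot be separated from some other point by disjoint open sets. A multiple point of the diagram at $p$ is *structural* if it is the image of a non-Hausdorff point over $p$.

Let $H'$ be $H$ with its diagonal collapsed to a point $\Delta$. A *D-canopy* is a space $E'$ with continuous maps $\pi':E'\to B$ and $\eta':E'\to H'$, such that $\pi'$ has finite discrete fibres and each $p\in B$ has an open neighbourhood $U$ with these properties:

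- $\pi'^{-1}U$ is homeomorphic over $U$ to a finite disjoint union $\coprod U_i$ of subsets of $U$;
- on the sheet $U_i$, the map $\eta'$ equals $\Delta$ at every point of $\partial U_i\setminus\partial U$, which is the boundary of $U_i$ relative to $U$.

It induces the multisets $\eta'(\pi'^{-1}p)$ with $\Delta$ discarded. Isomorphism is defined as before.

### The construction

Let $(g_p)_{p\in B}$ be filtration functions such that $p\mapsto g_p(\sigma)$ is continuous for each $\sigma$. Choose arbitrarily a $g_p$-pairing $P_p$ for every $p$. As in [GM], put
$$E=\{(p,a):p\in B,\ a\in P_p\},\qquad \pi(p,a)=p,\qquad \eta(p,a)=g_p(a).$$
The set
$$W_p=\{q\in B:\ g_p(\sigma)<g_p(\tau)\Rightarrow g_q(\sigma)<g_q(\tau)\text{ for all }\sigma,\tau\in K\}$$
is an open neighbourhood of $p$. If $q\in W_p$, every $g_q$-order is a $g_p$-order, so $P_q$ is also a $g_p$-pairing. Define
$$O(p,a)=\{(q,\nu a):q\in W_p,\ \nu:P_p\to P_q\text{ a }g_p\text{-transport}\}.$$
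Give $E$ the topology generated by the sets $O(e)$, for $e\in E$, and $\pi^{-1}U$, for $U$ open in $B$.

Let $G_p$ be the finite group of $g_p$-transports $P_p\to P_p$. Let $E'\subseteq E$ be the closure of the set where $\eta$ is off the diagonal, with the maps $\pi'$ and $\eta'$ induced by $\pi$ and $\eta$.

**Theorem 1.**

**(a)** $E$ is an A-canopy inducing the augmented diagrams of the $g_p$.

**(b)** Up to isomorphism, $E$ and $E'$ do not depend on the pairings $P_p$.

**(c)** A point $(p,a)$ is non-Hausdorff if and only if $G_p$ moves $a$. The set $S$ of parameters whose diagram has a structural point equals $\{p:G_p\ne1\}$, and it is closed. For $T\subseteq B$, the map $\pi$ is a fibre bundle with discrete $N$-point fibre over $B\setminus T$ if and only if $T\supseteq S$.

**(d)** $E'$ induces the diminished diagrams. Let $S'$ be the image in $B$ of its non-Hausdorff points. Then $S'\subseteq S$, and $E'$ restricts to a D-canopy over $B\setminus T$ if and only if $T\supseteq S'$. In particular, it does so over $B\setminus S$.

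To treat a single homological degree $n$, keep only the pairs with $\dim\sigma=n$ and adjust $N$. The proof is unchanged, because the equivalences in Lemma 2 preserve degree.

## 3. The two-step lemma

**Lemma 2.** Any two $f$-pairings $P,P'$ are joined by two $f$-equivalences $P\to Q\to P'$.

*Proof.* Consider any $f$-order, with pairing $P$. If $R$ is a final segment of $K_n$ and $C$ is an initial segment of $K_{n+1}$, then
$$|P\cap(R\times C)|=\operatorname{rank}\partial[R,C].\tag{1}$$
Indeed, reduction preserves this rank. After reduction, the nonzero columns of the submatrix are those whose lowest entry lies in $R$, and they are independent.

Suppose first that the orders giving $P$ and $P'$ agree on $K_n$ for every odd $n$. Fix $\rho\in K_n$ with $n$ odd, and fix $t\in\mathbb R$. The set $R=\{\sigma\in K_{n-1}:f(\sigma)\ge t\}$ is a final segment for both orders. Apply (1) to the initial segment of $K_n$ ending at $\rho$, with and without $\rho$, and subtract. This shows that $\rho$ has a partner in $R$ under $P$ if and only if it has one under $P'$.

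Since $t$ is arbitrary, $\rho$ has a partner of dimension $n-1$ in both pairings or in neither, and the two partners have the same value. The same holds for partners of dimension $n+1$: use $C=\{\tau\in K_{n+1}:f(\tau)\le t\}$ and the final segment of $K_n$ beginning at $\rho$.

Every finite pair contains exactly one odd-dimensional simplex. Matching the pairs that share it therefore gives a bijection between the finite pairs of $P$ and $P'$, preserving values and dimensions. Equally many simplices of each value and dimension are left over, so the pairs $(\sigma,\star)$ can be matched too. Every pair keeps one coordinate, either its odd-dimensional simplex or $\star$. Thus we have an $f$-equivalence $P\to P'$. The same argument works with "even" in place of "odd".

In general, sort $K$ by value and then by dimension. Break the remaining ties by the first order in odd dimensions and by the second order in even dimensions. This is an $f$-order, and the two cases above give $P\to Q\to P'$ for its pairing $Q$. ∎

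## 4. Proof of Theorem 1

Let $q\in W_p$. Then $W_q\subseteq W_p$, every $g_q$-order is a $g_p$-order, and simplices tied under $g_q$ are tied under $g_p$. By (F1) and (F2),
$$\text{every }g_q\text{-transport is a }g_p\text{-transport.}\tag{2}$$
Hence $e'\in O(e)$ implies $O(e')\subseteq O(e)$. Also $e\in O(e)$. So the sets
$$O(e)\cap\pi^{-1}U,\qquad U\text{ open},\quad p\in U\subseteq W_p,\tag{3}$$
form a neighbourhood base at each point $e$ over $p$.

Fix $p$. For each $q\in W_p$, Lemma 2 gives a $g_p$-transport $\nu_q:P_p\to P_q$. The set of all such transports is $\nu_qG_p$, so
$$O(p,a)=\{(q,b):q\in W_p,\ b\in\nu_q(G_pa)\}.\tag{4}$$
**Thus the open sets $O(p,a)$, one for each $G_p$-orbit, partition $\pi^{-1}W_p$.**

By (4), the set (3) projects onto $U$, so $\pi$ is open. If $G_p$ fixes $a$, then $\pi:O(p,a)\to W_p$ is a continuous open bijection, hence a homeomorphism.

**(a)** Each fibre has $N$ points and gives the required diagram. If $(q,b)\in O(p,a)$, then $\eta(q,b)=g_q(b)$, while $\eta(p,a)=g_p(b)$ by (F1). There are finitely many possible pairs $b$, and each map $q\mapsto g_q(b)$ is continuous. So $\eta$ is continuous at $(p,a)$.

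**(b)** Given other pairings $\widetilde P_p$, use Lemma 2 to choose $g_p$-transports $\varphi_p:P_p\to\widetilde P_p$. The bijection $\varphi(p,a)=(p,\varphi_pa)$ commutes with $\pi$ and $\eta$. For $q\in W_p$, statement (2) shows that $\nu:P_p\to P_q$ is a $g_p$-transport if and only if $\varphi_q\nu\varphi_p^{-1}$ is. So $\varphi$ carries $O(e)$ onto $O(\varphi e)$ and is a homeomorphism. It preserves the off-diagonal set, and hence its closure.

**(c)** Points in different fibres can be separated because $B$ is Hausdorff. Points of one fibre in different orbits are separated by (4). Points in the same orbit have the same neighbourhoods by (3) and (4), and the same value of $\eta$ by (F1). This identifies the non-Hausdorff points and the set $S$. It also shows that the fibre over $p$ is discrete exactly when $p\notin S$, so $T\supseteq S$ is necessary.

If $p\notin S$, all orbits are singletons, so $\pi^{-1}W_p$ is a disjoint union of $N$ open copies of $W_p$. Thus $T\supseteq S$ is sufficient. The fibres over $W_p$ are then discrete, so $W_p$ misses $S$, and $S$ is closed.

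**(d)** The space $E'$ contains every off-diagonal point, so it induces the diminished diagrams. Being closed, it is a union of orbits. As in (c), its non-Hausdorff points are those in orbits of size at least two. Hence $S'\subseteq S$, and discreteness of the fibres forces $T\supseteq S'$.

Now let $T\supseteq S'$ and $p\notin T$. The points $e_1,\dots,e_k$ of $E'$ over $p$ are fixed by $G_p$. The other points $e$ over $p$ lie in the open set $E\setminus E'$. Choose $U$ as in (3) so that $O(e)\cap\pi^{-1}U$ misses $E'$ for all of them, and replace $U$ by $U\setminus T$.

Then $\pi'^{-1}U$ is partitioned into its open intersections with the sets $O(e_i)$. The map $\pi$ carries the $i$-th piece homeomorphically onto a closed subset $U_i$ of $U$. The off-diagonal points of that piece project onto an open subset of $U$. So every boundary point of $U_i$ relative to $U$ belongs to $U_i$ and has value $\Delta$. ∎

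## 5. Agreement with the space of Giunti and Munch

The word "structural" depends on the topology of $E$. We therefore check that we have changed neither the allowed pairings nor the space.

### Pairings

In [GM], consistent orders may be partial, and pairings come from the splitting procedure of [CGJL]. One step chooses a nonzero entry $(\sigma,\tau)$ with $f(\sigma)$ maximal among the nonzero entries of its column and $f(\tau)$ minimal among those of its row. It clears the rest of the column by row operations and deletes the rows and columns of $\sigma$ and $\tau$. The result is again the boundary matrix of a chain complex. When the matrix is zero, the surviving simplices are paired with $\star$.

If ties are broken by an $f$-order, the output is the pairing of that order (compare [ELMS, Theorem 6.2]). Indeed, clearing the pivot's column and row preserves the ranks in (1). Since $\partial^2=0$, column $\sigma$ is a combination of earlier columns and row $\tau$ is a combination of later rows, so deleting these also preserves the ranks. Thus a step lowers $\operatorname{rank}\partial[R,C]$ by one if $(\sigma,\tau)\in R\times C$, and otherwise leaves it unchanged. The output therefore satisfies (1), which determines it.

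Conversely, take any run of the procedure. Sort $K$ by value and then by dimension. Within each tied class, list:

1. the simplices deleted as a $\tau$, in order of deletion;
2. the survivors;
3. the simplices deleted as a $\sigma$, in reverse order of deletion.

The run breaks all its ties according to this $f$-order. So the pairings of [GM] are exactly ours.

### Trajectories

We recall [GM, Definitions 2.21, 3.4 and 3.6]. A *combinatorial equivalence* from an $f$-pairing $X$ to an $f'$-pairing $X'$ is a composite $X\to Q\to X'$ of an $f$-equivalence and an $f'$-equivalence. Here $Q$ is a pairing for both functions, coming from an order consistent with both.

Let $\gamma:[0,1]\to B$ be a path from $p$ to $q$. There is a *trajectory* over $\gamma$ from $(p,a)$ to $(q,b)$ if some bijection $\nu:P_p\to P_q$ with $\nu a=b$ has the following property. Every partition of $[0,1]$ has a refinement $s_0<\dots<s_n$ for which $\nu$ is a composite of combinatorial equivalences
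$$P_p=X_0\to X_1\to\dots\to X_n=P_q,$$
where $X_i$ is a $g_{\gamma(s_i)}$-pairing.

For open $U\ni\pi(e)$, let $U_e$ be the set of endpoints of trajectories from $e$ over paths in $U$. These sets generate the *trajectory topology*. Trajectories concatenate, so $e'\in U_e$ implies $U_{e'}\subseteq U_e$. Hence the sets $U_e$ with $U\subseteq W_{\pi(e)}$ form a neighbourhood base at $e$.

**Proposition 3.** Let $e=(p,a)$, let $U\subseteq W_p$ be an open neighbourhood of $p$, and let $V$ be the path component of $p$ in $U$. Then
$$U_e=O(e)\cap\pi^{-1}V.$$
In particular, the two topologies agree when $B$ is locally path-connected.

*Proof.* The inclusion $\subseteq$ follows from (2).

For the converse, let $q\in V$ and let $\nu:P_p\to P_q$ be a $g_p$-transport. Choose a path $\gamma$ from $p$ to $q$ in $U$ that is constant near $0$ and near $1$.

Call two times *linked* if their functions have a common total order. Each $t$ is linked to all nearby times, because $W_{\gamma(t)}$ is open. So any $t<t'$ are joined by a finite increasing chain of linked times: the supremum of the reachable times in $[t,t']$ is itself reachable, and it cannot be less than $t'$.

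Any partition therefore has a refinement $s_0<\dots<s_n$ with consecutive times linked, and with $\gamma$ constant on the first and last intervals. Let $Q_i$ be the pairing of a common order for $s_{i-1}$ and $s_i$, taking $Q_1=P_p$ and $Q_n=P_q$. For $0<i<n$, Lemma 2 gives $g_{\gamma(s_i)}$-equivalences $Q_i\to X_i\to Q_{i+1}$. With identities at the two ends, these regroup into combinatorial equivalences $X_{i-1}\to Q_i\to X_i$.

Their composite $\mu$ is a $g_p$-transport by (2). So $\mu^{-1}\nu$ is a composite of finitely many $g_p$-equivalences. Insert that many extra points in $(0,s_1)$, where $\gamma=p$, and perform these equivalences first. The total composite is now $\nu$. ∎

For a general Hausdorff $B$, let $\widehat B$ be $B$ with the finer topology whose basic open sets are the path components of open sets. Proposition 3 says that the trajectory space is our space $E$ built over $\widehat B$. Hence (a), (b) and the description of structural points hold for the trajectory topology over every Hausdorff base.

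For that topology the bundle assertions hold over $\widehat B$, but they can fail over $B$. If $K$ is a point and $B=\mathbb Q$, the trajectory space is discrete and $S$ is empty, yet $\pi$ is not a covering of $\mathbb Q$. Our topology gives $E\cong\mathbb Q$.

## 6. Two remarks on sharpness

**Two steps are needed in Lemma 2.** On a hollow triangle, give $u$ the value $0$, give $v,w,vw$ the value $1$, and give $uv,uw$ the value $2$. The diagram point $(1,2)$ has multiplicity one. It is represented by $(v,uv)$ in one pairing and by $(w,uw)$ in another. A single equivalence would have to match these pairs, and (F2) would then force multiplicity two. So the equivalences in [GM, Proposition 2.20] must in general be read as composites.

**Non-Hausdorff points on the diagonal must count in (d).** The proof of [GM, Theorem 4.4] removes all of $S$. Its statement could be read as removing only the parameters with off-diagonal structural points. That reading is false, as the following variant of Hickok's monodromy example [H] shows.

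Take the path with vertices $o,u,v$ and edges $c=uv$, $d=ov$. Over $(x,y)\in\mathbb R^2$, with $r=\sqrt{x^2+y^2}$, set
$$g(o)=0,\quad g(u)=2r+y,\quad g(v)=2r-y,\quad g(c)=5r+x,\quad g(d)=5r-x.$$
The finite pairs are $(u,d),(v,c)$ in the quadrant $x,y<0$, and $(u,c),(v,d)$ in the other three open quadrants. For $r>0$ the two finite diagram points are distinct and off the diagonal. At the origin they lie on the diagonal. So no diminished diagram has a multiple point.

Going clockwise around the origin, $(u,c)$ continues to $(u,d)$ and then to $(v,d)$. Thus the finite diagram points form a connected double cover of every circle about the origin. The sheets of a D-canopy near the origin would partition such a cover into open sets, each projecting injectively. This contradicts connectedness, so the origin must be removed.
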